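\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{How Lopsided Must a Wormhole Be to Let You Through? ~~or \\
Sharp Conditions for Traversal and Survival in \\
Quasi-Spherical Szekeres Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quasi-spherical Szekeres wormholes with non-negative density are known not to
be traversable. We find the exact boundary of this result, for any
cosmological constant $\Lambda$, with no energy condition and no asymptotic
assumption. The anisotropy enters through one function, the hyperbolic length
$\ell(r)$ of the curve traced by the dipole functions between the neck and the
shell $r$. Let $M(r)$ be the mass and $M_0$ its value at the neck. For
$\Lambda=0$, all wormholes with given $M$ and $\ell$ are non-traversable if and
only if $\ell\le\ln(M/M_0)$. This allows three times the dipole that
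non-negative density permits, and covers models to which topological
censorship does not apply. When the inequality fails, we find the optimal
limits on the time at which the neck can be crossed.

We also show that, if $\ell\le\frac13\ln(M/M_0)$, a traveller who comes from
outside survives for less than $\pi M_0$ after reaching the neck, however large
the total mass. Both thresholds are sharp even among asymptotically flat models
without shell crossings. Lastly, we show that each regular wormhole of
non-negative density has a vacuum counterpart in which no radial distance is
longer, at any time or in any direction.
\end{abstract}

\begin{center}
PACS: 04.20.Gz, 04.20.Jb, 04.70.Bw
\end{center}

\section{Introduction}

The quasi-spherical Szekeres metric \cite{Sze75a,Sze75b} describes dust
arranged on a family of non-concentric spheres, and in general has no symmetry.
Like its spherical subcase, the Lema\^{\i}tre-Tolman (LT) model, it can have the
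topology of the Kruskal manifold, with two sheets joined at a neck.

Hellaby \cite{Hel87} showed that dust impedes communication through an LT neck.
Hellaby and Krasi\'nski \cite{HK} asked whether the Szekeres dipole, which
shortens radial distances on one side of each sphere, could reverse this. They
found that it cannot, assuming $\Lambda=0$, non-negative density, and no shell
crossings at any time. Krasi\'nski and Bolejko \cite{KB} later studied the
horizons in detail. They found that no signal escapes outwards through $R=2M$,
although the areal radius $R$ can still increase along a ray inside it.

The general results of this kind are the topological censorship theorems
\cite{FSW,CGS,CG}. These need no special form of the metric, but they assume
global hyperbolicity and the null energy condition, or its integral along null
geodesics. They give sufficient conditions only. Burnett \cite{Bur} considered
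the related question of how long one can live inside a black hole. In spherical
symmetry, with suitable energy conditions, he obtained the bound
$20M_{\rm ADM}$ on the time spent inside the event horizon by an observer who
enters from outside.

Here we look for conditions that are necessary as well as sufficient. The main
tool is a rescaled radius which, unlike $R$, cannot increase along any causal
curve in the future trapped region. We obtain the following:

1. The exact condition on the mass and the dipole that forbids traversal, and
the optimal limits on the crossing time when it fails.

2. Asymptotically flat models, free of shell crossings, on both sides of this
threshold.

3. A sharp bound on the survival time after the neck is reached, and the exact
condition for it to hold.

4. A pointwise comparison with the vacuum wormhole.

\section{The Szekeres Metric}

In the notation of \cite{HK}, the quasi-spherical metric is
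\begin{equation}
ds^2=-dt^2+X^2dr^2+R^2\,\frac{dp^2+dq^2}{E^2},\qquad
X=\frac{R'-RE'/E}{W},\qquad W^2=1+f, \label{metric}
\end{equation}
\begin{equation}
E=\frac S2\left\{\left(\frac{p-P}{S}\right)^2
+\left(\frac{q-Q}{S}\right)^2+1\right\},
\end{equation}
where $f$, $P$, $Q$ and $S>0$ depend only on $r$. A prime denotes
$\partial/\partial r$ and a dot $\partial/\partial t$. We allow $W$ to have
either sign. The function $R(t,r)>0$ obeys
\begin{equation}
\ddot R=-\frac{M}{R^2}+\frac{\Lambda R}{3},\qquad
\dot R^2=W^2-F(R,M),\qquad
F(R,M)=1-\frac{2M}{R}-\frac{\Lambda R^2}{3}, \label{evol}
\end{equation}
with $M(r)>0$. The density and the mean density are
\begin{equation}
8\pi\rho=\frac{2(M'-3ME'/E)}{R^2WX},\qquad
8\pi\bar\rho=\frac{6M}{R^3}. \label{rho}
\end{equation}
The bang and crunch times of a shell, where they exist, are $a(r)$ and $b(r)$.

The two null expansions of a sphere of constant $(t,r)$ are
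$2(\dot R\pm W)/R$. They have opposite signs exactly where $F>0$, and we call
such events \emph{untrapped}. Define
\begin{equation}
R_H(M)=\inf\{R>0:\ F(R,M)>0\}.
\end{equation}
This is the black hole radius for mass $M$. It equals $2M$ if $\Lambda=0$, and
is infinite if $9\Lambda M^2\ge1$.

\subsection{Wormholes and Traversals}

By a \emph{wormhole} we mean a model with the following properties.
\begin{enumerate}
\item The coordinate $r$ ranges over an open interval containing $0$, and $M$,
$W$, $P$, $Q$, $S$ and $R$ are smooth.
\item There is a regular neck at $r=0$. That is, $W$ has the sign of $r$,
$W'(0)>0$, and $M'=P'=Q'=S'=R'=0$ at $r=0$. Then $X$ is smooth there.
\item The neck recollapses. With $M_0=M(0)$ and $9\Lambda M_0^2<1$, its radius
reaches the maximum $R_0=R_H(M_0)$ at $t=0$, and vanishes at $t=\pm b_0$. For
$\Lambda=0$ we have $R_0=2M_0$ and $b_0=\pi M_0$.
\end{enumerate}
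The other shells may have any type of evolution, and $\rho$ and $M'$ may have
either sign. A sphere is \emph{regular} if $X>0$ all over it, and the spacetime
is the union of the regular spheres. Thus we tolerate shell crossings, but do
not continue curves through the spheres that contain them.

Causal curves are future directed and need not be geodesic. A
\emph{traversal} is a causal curve from an untrapped event with $r<0$ to an
untrapped event with $r>0$. The opposite direction is covered by $r\to-r$. If
both ends are Schwarzschild exteriors, a traversal exists exactly when a signal
can pass from ${\cal J}^-$ on the left to ${\cal J}^+$ on the
right.\footnote{Merely crossing $r=0$ is possible even in the Kruskal manifold.
The LT wormholes of \cite{BKS} are called traversable in a weaker sense than
ours, namely that a ray can cross the dust layer.}

\section{The Length of the Dipole}

On each sphere, $E'/E$ takes all values between $-\Phi$ and $\Phi$, where
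\cite{HK}
\begin{equation}
\Phi(r)=\frac{\sqrt{P'^2+Q'^2+S'^2}}{S}.
\end{equation}
This is the speed of the curve $r\mapsto(P,Q,S)$ in the upper half-space model
of hyperbolic 3-space. The length of the curve, measured from the neck, is
\begin{equation}
\ell(r)=\left|\int_0^r\Phi\,dr\right|,\qquad \ell'={\rm sgn}(r)\,\Phi .
\end{equation}
We call $(\Lambda,M,W,\ell)$ the \emph{profile} of the wormhole. It leaves free
the direction of the dipole on each shell and the timing of each shell's
evolution. Whenever we construct a model from a profile, we take $\ell$ to be
smooth.

The least value of $X$ on a sphere is
\begin{equation}
X_*=\frac{R'-R\ell'}{W}, \label{Xstar}
\end{equation}
so the proper time along any causal curve satisfies
\begin{equation}
0\le d\tau^2\le dt^2-X_*^2\,dr^2. \label{cone}
\end{equation}
We call the model with $P=Q=0$ and $S=e^\ell$ \emph{aligned}. It has $X=X_*$
along the axis $p=q=0$. This axis is fixed by the rotations, so the rays
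$dt=\pm X_*dr$ on it are null geodesics.

\subsection{A Radius That Cannot Increase}

Define
\begin{equation}
Y=e^{-\ell}R,\qquad \tilde M=e^{-3\ell}M,\qquad \tilde f=e^{-2\ell}f .
\end{equation}
From (\ref{evol}) we have
\begin{equation}
\dot Y^2=\frac{2\tilde M}{Y}+\tilde f+\frac{\Lambda Y^2}{3},\qquad
e^{-2\ell}F(R,M)=e^{-2\ell}-\frac{2\tilde M}{Y}-\frac{\Lambda Y^2}{3},
\label{scaled}
\end{equation}
and from (\ref{Xstar})
\begin{equation}
e^{\ell}\,dY=\dot R\,dt+WX_*\,dr .
\end{equation}
Suppose that $\dot R<0$ and $F\le0$, so that $|\dot R|\ge|W|$. Along a causal
curve, the reversed Cauchy-Schwarz inequality gives
\[
|\dot R|\,dt-WX_*\,dr\ \ge\ \sqrt{\dot R^2-W^2}\,\sqrt{dt^2-X_*^2dr^2}.
\]
With (\ref{evol}) and (\ref{cone}), this becomes
\begin{equation}
-dY\ \ge\ \sqrt{-e^{-2\ell}F(R,M)}\;d\tau\ \ge\ 0
\qquad\mbox{wherever }\dot R<0,\ F\le0. \label{key}
\end{equation}
This holds however the curve moves in $p$ and $q$, and however the dipole turns
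from shell to shell.

\subsection{Non-Negative Density}

By (\ref{rho}), $\rho\ge0$ all over a regular sphere with $r\neq0$ if and only
if $\Phi\le{\rm sgn}(r)M'/3M$, as in \cite{Sze75b,HK}. If this holds on every
shell, integration gives
\begin{equation}
\ell\le\tfrac13\ln(M/M_0)\quad\forall\,r,\qquad\mbox{i.e.}\quad
\tilde M\ge M_0. \label{third}
\end{equation}
Condition (\ref{third}) is weaker than $\rho\ge0$. For example, it does not
require $M$ to be monotonic on each side.

\section{Which Wormholes Can Be Traversed?}

Define two radii and two times $t_\pm\in[0,b_0]$ by
\begin{equation}
R_\pm=\inf_{\pm r\ge0}\ e^{-\ell(r)}R_H\bigl(M(r)\bigr),\qquad
R(t_\pm,0)=R_\pm . \label{Rpm}
\end{equation}
Taking $r=0$ shows that $R_\pm\le R_0$, so the $t_\pm$ exist. They depend only
on $\Lambda$, $M$ and $\ell$. For $\Lambda=0$,
\begin{equation}
t_\pm=M_0(\psi_\pm+\sin\psi_\pm),\qquad
\cos^2\frac{\psi_\pm}{2}=\inf_{\pm r\ge0}\frac{Me^{-\ell}}{M_0},\qquad
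0\le\psi_\pm\le\pi .
\end{equation}

\subsection{The Last Chance to Cross}\label{last}

Consider the events with $r\ge0$ and $Y<R_+$. They have $R<R_H(M)$, and hence
$F\le0$. They also have $\dot R^2=W^2-F>0$, because $W\ne0$ off the neck, while
on the neck $R<R_0$ gives $F<0$.

Let a causal curve start on the neck at a time $t>t_+$, and stay in $r\ge0$.
Initially
\begin{equation}
Y<R_+,\qquad \dot R<0. \label{trap}
\end{equation}
Suppose there is a first point at which (\ref{trap}) fails. Up to that point
$Y$ is non-increasing, by (\ref{key}), so $Y<R_+$ still holds there. Then
$\dot R\neq0$ there, and $\dot R<0$ by continuity, which is a contradiction.
Thus (\ref{trap}) persists, and the curve never reaches an untrapped event.

Now let any causal curve run from a neck event $A$ with $t\ge t_+$ to an
untrapped event $B$ with $r>0$. Move $B$ slightly to the future along its dust
worldline, keeping it untrapped. Then $A$ lies in the open set $I^-(B)$, and so
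does a neck event with $t>t_+$. Join that event to $B$ by a timelike curve.
Since $t$ increases along this curve, its part after the last visit to the neck
is of the kind just excluded.

Therefore no signal from the neck at $t\ge t_+$ reaches an untrapped event with
$r>0$. Reversing both $t$ and $r$, no signal from an untrapped event with $r<0$
reaches the neck at $t\le-t_-$.

\subsection{The Exact Criterion}

These limits cannot be improved. If $R_+<R_0$, the shells can be timed so that
they are closely packed along the axis just as a ray passes. The ray then
crosses them at almost constant $Y$, while $R=e^\ell Y$ overtakes $R_H(M)$. The
construction is carried out in appendix \ref{constr}. Together with section
\ref{last}, it proves the following.

\medskip\noindent{\bf Result 1.} {\it A traversal can meet the neck only at
times
\begin{equation}
-t_-<t<t_+ .
\end{equation}
If $t_+>0$, there are aligned wormholes with the given profile that are
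traversed by null geodesics meeting the neck arbitrarily close to $t_+$. The
same holds for $-t_-$ if $t_->0$. Hence all wormholes with a given profile are
non-traversable if and only if
\begin{equation}
\ell(r)\le\ln\frac{R_H(M(r))}{R_H(M_0)}\qquad\forall\,r. \label{crit}
\end{equation}
For $\Lambda=0$ this reads $\ell\le\ln(M/M_0)$.}
\medskip

Note that $f$ does not appear in the criterion. If (\ref{third}) holds, then
(\ref{scaled}) gives
\begin{equation}
e^{-2\ell}F(e^\ell Y,M)\le F(Y,M_0), \label{Fcomp}
\end{equation}
and the right side is negative for $Y<R_0$. So (\ref{third}) implies
(\ref{crit}) for every $\Lambda$. In particular, Result 1 contains the
non-traversability result of \cite{HK}.

\subsection{A Family Without Shell Crossings}\label{family}

The models of appendix \ref{constr} may have shell crossings away from the ray.
We now show that the threshold is still sharp when these are forbidden.

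Put $\Lambda=0$ and $x=\ln(1+r^2)$. Let $\mu(x)$ be smooth and non-decreasing,
zero near $x=0$, and a positive constant for large $x$. Given $\delta\ge0$,
choose $\mu$ so that $(\delta-1)\mu_x<1$, where $\mu_x=d\mu/dx$. Take the
aligned model with
\begin{equation}
W=\frac{r}{\sqrt{1+r^2}},\qquad M=M_0e^{\mu},\qquad
\ell=\delta\mu=\delta\ln\frac{M}{M_0}, \label{fam}
\end{equation}
in which all shells reach maximum expansion at $t=0$:
\begin{equation}
R=M(1+r^2)(1+\cos\psi),\qquad t=M(1+r^2)^{3/2}(\psi+\sin\psi),\qquad
|\psi|<\pi .
\end{equation}
The dust occupies a bounded range of $r$, and both ends are Schwarzschild
exteriors in Novikov coordinates. Differentiating at constant $t$ gives
$R'=x'\{(1+\mu_x)R-(\frac32+\mu_x)t\dot R\}$, so
\begin{equation}
X_*=\frac{2}{\sqrt{1+r^2}}\left\{\bigl[1-(\delta-1)\mu_x\bigr]R
-\left(\tfrac32+\mu_x\right)t\dot R\right\}.
\end{equation}
Since $t\dot R\le0$, this is positive from bang to crunch, and there are no
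shell crossings.

For $\delta\le1$, Result 1 forbids traversal. For $\delta>1$, define $t_H(r)$
by $\dot R=-W$. On each shell $\dot R$ falls from $+\infty$ to $-\infty$ with
$\ddot R<0$, so $t_H$ is unique and smooth, and has the sign of $r$. On this
locus $R=2M$, so $-Wt_H'+R'=2M'$, or
\begin{equation}
t_H'=X_*(t_H,r)+2(\delta-1)\frac{M'}{W}.
\end{equation}
Let $t_n(r)$ be the axial ray with $t_n'=X_*(t_n,r)$ and $t_n(0)=0$. The
difference $D=t_H-t_n$ obeys
\begin{equation}
D'=c(r)D+2(\delta-1)\frac{M'}{W},\qquad D(0)=0,
\end{equation}
where $c$ is the mean of $\dot X_*$ between $t_n$ and $t_H$. The source term is
non-negative, and is positive somewhere on each side. Thus $rD\ge0$, with
strict inequality beyond the dust. It follows that $t_n$ stays between $0$ and
$t_H$, and so exists for all $r$. Beyond the dust the ray has $|\dot R|<|W|$,
i.e.\ $R>2M$. It therefore runs from ${\cal J}^-$ on the left to ${\cal J}^+$
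on the right.

\medskip\noindent{\bf Result 2.} {\it The wormholes (\ref{fam}) are
asymptotically flat and free of shell crossings. They are traversable if and
only if $\delta>1$.}
\medskip

In these models $M$ never decreases away from the neck, so no shell has
negative total mass. On the axis, however,
\begin{equation}
8\pi\rho=\frac{2(1-3\delta)M'}{R^2WX_*}.
\end{equation}
For $\delta>\frac13$ the integrated null energy is therefore negative along
every axial ray that meets the dust. In the range $\frac13<\delta\le1$ the
energy hypotheses of \cite{FSW,CGS,CG} fail, and yet the wormhole stays closed.

The factor of 3 has a familiar linear counterpart. The displacement of the
generators of a Schwarzschild horizon is found by applying $(1-\Delta)^{-1}$ to
the integrated null energy, where $\Delta$ is the Laplacian of the unit sphere
\cite{DtH}. Displacements of this kind are used to open wormholes
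perturbatively \cite{GJW,FGM}. The operator preserves a monopole and divides a
dipole by 3. Result 2 shows that the same factor is exact for these models, at
any mass ratio.

\section{How Long Does a Traveller Survive?}

Assume (\ref{third}), so that $R_\pm=R_0$ and $t_\pm=0$. By section \ref{last}
and its mirror image, a traveller from an untrapped event on either side can
reach the neck only at a time $t_0>0$.

Take any causal curve that starts on the neck at $t_0>0$, with $\tau=0$ there.
The argument for (\ref{trap}) now works on both sides at once, so $Y<R_0$ and
$\dot R<0$ all along the curve. Combining (\ref{key}) and (\ref{Fcomp}),
\begin{equation}
d\tau\le\frac{-dY}{\sqrt{-F(Y,M_0)}} .
\end{equation}
The worldlines of the neck satisfy this with equality. Integrating, we find
\begin{equation}
\tau<b_0-t_0,\qquad Y(\tau)\le R(t_0+\tau,0). \label{life}
\end{equation}
Since $8\pi\bar\rho=6\tilde M/Y^3$, the mean density at the traveller's
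position is also at least that of the neck at time $t_0+\tau$.

Conversely, the time needed to fall from a small value of $Y$ is asymptotically
proportional to $\tilde M^{-1/2}$. Appendix \ref{longer} shows that a traveller
can exploit this whenever $\tilde M<M_0$ on some shell. We thus have:

\medskip\noindent{\bf Result 3.} {\it If $\ell\le\frac13\ln(M/M_0)$ for all
$r$, every causal curve leaving the neck at $t_0>0$ obeys (\ref{life}). The
longest life is obtained by staying at the neck, and for $\Lambda=0$ it is
$\pi M_0-t_0$. If the inequality fails at any $r$, some wormhole with the same
profile contains such a curve with $\tau>b_0-t_0$. In the family (\ref{fam}),
the bound holds if and only if $\delta\le\frac13$.}
\medskip

This applies in particular to all the wormholes of \cite{HK}. Our clock starts
at the neck, whereas Burnett's starts at the event horizon. In return, the
bound is sharp, needs no symmetry, and involves only the mass of the neck,
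which may be an arbitrarily small fraction of the total.

\section{Comparison with the Vacuum}\label{vac}

It was concluded in \cite{HK}, from the slopes of rays and horizons, that dust
makes communication worse than in vacuum. We now turn this into an inequality
between metrics. Assume that $\rho\ge0$ and that there are no shell crossings.
Then $m=M/M_0\ge1$.

We first show that $\rho\le\bar\rho$ on any shell that has both a bang and a
crunch. For $\Lambda=0$ this amounts to the comparison of $R'/R$ with $M'/3M$
in \cite{HK}. For general $\Lambda$ we use the scale factor $s=R/M^{1/3}$, as
in the Goode-Wainwright formulation \cite{GW}, and put $w=s'/(sW)$. From
$\ddot s=-1/s^2+\Lambda s/3$, (\ref{metric}) and (\ref{rho}),
\begin{equation}
\frac{\partial}{\partial t}\left(s^2\dot w\right)=\frac{3w}{s},\qquad
\frac XR=w+\frac1W\left(\frac{M'}{3M}-\frac{E'}{E}\right),\qquad
1-\frac{\rho}{\bar\rho}=\frac{Rw}{X}. \label{w}
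\end{equation}
Suppose $w<0$ at some time. Reversing $t$ if necessary, we may assume
$\dot w\le0$ then. Afterwards $s^2\dot w$ is negative and decreasing. Near the
crunch $s\propto(b-t)^{2/3}$, so $\int dt/s^2$ diverges and $w\to-\infty$. The
other term in $X/R$ is independent of $t$, so there is a shell crossing. Hence
$w\ge0$ and $\rho\le\bar\rho$.

On these shells define
\begin{equation}
\hat R=m^{-1/3}R,\qquad \hat f=m^{-2/3}f. \label{twin}
\end{equation}
Then $\hat R$ solves (\ref{evol}) with $W^2=1+\hat f$ and the constant mass
$M_0$, and has the same bang and crunch times as $R$. Since $m\ge1$, we have
$1+\hat f>0$ off the neck. So (\ref{twin}) is a vacuum LT model, that is, the
Kruskal manifold in geodesic coordinates \cite{Hel87}, or its analogue with
$\Lambda$. By (\ref{w}), its radial metric coefficient is
\begin{equation}
\hat X=\frac{|\hat R'|}{\sqrt{1+\hat f}}
=X\left(1-\frac{\rho}{\bar\rho}\right)\sqrt{\frac{1+f}{m^{2/3}+f}}\,,
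\label{index}
\end{equation}
taken as a limit at the neck. (Where $\rho=\bar\rho$ we get $\hat X=0$, and the
geodesic coordinates degenerate.) Both factors multiplying $X$ lie between $0$
and $1$. The first measures the local density, and the second the mass between
the shell and the neck. Also $F(\hat R,M_0)\ge m^{-2/3}F(R,M)$, so untrapped
events stay untrapped.

For $\Lambda=0$, appendix \ref{hyp} continues the vacuum model over the
parabolic and hyperbolic shells. We conclude:

\medskip\noindent{\bf Result 4.} {\it Let a wormhole have $\rho\ge0$ and no
shell crossings, and let either $\Lambda=0$ or all shells recollapse. Then there
is a vacuum LT model of mass $M_0$, with the same $\Lambda$ and the same bang
and crunch times, such that $\hat X(t,r)\le X(t,r,p,q)$ everywhere. Hence the
$(t,r)$ projection of any causal curve is causal in the vacuum model, and has at
least as much proper time there. Untrapped events project to untrapped events.
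On recollapsing shells the ratio $\hat X/X$ is given exactly by (\ref{index}).}

\section{Conclusions}

The limits on what a Szekeres dipole can do to a wormhole are set by its
hyperbolic length. For $\Lambda=0$ there are two thresholds. Up to
$\ell=\frac13\ln(M/M_0)$, no traveller who reaches the contracting neck can
outlive it. Up to $\ell=\ln(M/M_0)$, no signal can get through. Each condition
is necessary and sufficient for its conclusion to hold in all wormholes with the
given profile. The family $\ell=\delta\ln(M/M_0)$ of section \ref{family}
displays all three regimes without shell crossings:

\begin{center}
\begin{tabular}{l|l|l|l}
Dipole & Density & Survival bound (\ref{life}) & Traversable \\
\hline\hline
$0\le\delta\le1/3$ & non-negative & holds & no \\
$1/3<\delta\le1$ & negative on the axis & fails & no \\
$\delta>1$ & negative on the axis & fails & yes \\
\hline
\end{tabular}
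\end{center}

Thus non-negative density marks the limit of the survival bound, but falls
short of the traversal threshold by a factor of 3. The traversable models all
contain negative density, and we do not propose them as physical objects.

We have considered a single neck. For a particular model that violates
(\ref{crit}), Result 1 restricts the crossing time, but whether a traversal
exists also depends on the timing of the shells and on how the dipole turns.

\appendix

\section{Building a Wormhole Around a Ray}\label{constr}

\subsection{The Construction}\label{ray}

Fix a profile and take the aligned dipole. Let $y(r)$ and $\chi(r)$ be smooth
and positive on a compact interval $J$ around $r=0$, with $y(0)<R_0$. Write
$G(r)=F(e^\ell y,M)$, and suppose that on $J$
\begin{equation}
G<W^2,\qquad y'=e^{-\ell}\chi\left(W-\sqrt{W^2-G}\right). \label{ode}
\end{equation}
Choose $t_n(r)$ with $t_n'=\chi$. Outside $J$, continue $t_n$ and $y$ smoothly
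in any way that keeps $G<W^2$. This is possible because each component of
$\{R:F<W^2\}$ extends to $R=0$ or, for $\Lambda>0$, to $R=\infty$.

On each shell solve the second order equation in (\ref{evol}), with
\begin{equation}
R=e^\ell y,\qquad \dot R=-\sqrt{W^2-G}\qquad\mbox{at }t=t_n(r).
\end{equation}
The solution is smooth and has the required first integral. Differentiating
$R(t_n(r),r)=e^\ell y$ on $J$, and using (\ref{ode}), we get
\begin{equation}
\dot R\chi+R'=R\ell'+\chi(W+\dot R),\qquad\mbox{so}\qquad R'=R\ell'+\chi W .
\label{onray}
\end{equation}
In particular $R'=0$ at $(t_n(0),0)$. The identity
$\dot R\dot R'=WW'+M'/R+\ddot RR'$ then gives $\dot R'=0$ there. On the neck
$R'$ obeys a linear homogeneous equation of second order, so it vanishes for
all $t$. Since $y(0)<R_0$ the neck recollapses, and a shift of $t$ puts its
maximum at $t=0$. We therefore have a wormhole.

By (\ref{onray}), $X_*=\chi>0$ at $t=t_n(r)$ for $r\in J$. So $t=t_n(r)$ is an
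axial null geodesic, it meets only regular spheres, and $Y=y(r)$ along it.

\subsection{A Traversal}

Suppose $R_+<R_0$. By (\ref{Rpm}) there are values $y_0<R_0$, arbitrarily close
to $R_+$, and corresponding $r_*>0$, such that
\begin{equation}
F\bigl(e^{\ell(r_*)}y_0,M(r_*)\bigr)>0. \label{target}
\end{equation}
Solve (\ref{ode}) from $y(0)=y_0$, with $\chi$ equal to a small constant
$\varepsilon$. Initially $G<0$. As long as $G\le0$ the square root does not
vanish, and $y=y_0+O(\varepsilon)$ uniformly for $r\le r_*$. By
(\ref{target}), $G$ must therefore become positive by $r=r_*$ if $\varepsilon$
is small. At $r_c=\inf\{r>0:G>0\}$ we have $G=0<W^2$, so the solution continues
past $r_c$. End $J$ at a nearby point where $G>0$.

At the neck $y'<0$. Follow the solution a short way into $r<0$, and then
continue $y$ smoothly, with $y'<0$, so steeply that it slightly exceeds $R_0$
at a small negative $r$. There $G>0$, since $F(R,M_0)>0$ just above $R_0$. At
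$\sup\{r<0:G>0\}$ we again have $G=0<W^2$. Begin $J$ at a nearby point where
$G>0$. On this part of $J$ the bracket in (\ref{ode}) is negative, so
(\ref{ode}) defines a smooth $\chi>0$.

The ray of section \ref{ray} now joins untrapped events on opposite sides. It
meets the contracting neck when $R=y_0$, and this time tends to $t_+$ as
$y_0\to R_+$. The case $R_-<R_0$ follows by reversing $t$ and $r$.

\section{Outliving the Neck}\label{longer}

\subsection{A General Profile}

Suppose $\tilde M<M_0$ somewhere, say in $r>0$. Since $\tilde M(0)=M_0$, there
is an $r_*>0$ at which both $\tilde M<M_0$ and $\tilde M'<0$. Take $y_0$ so
small that $F(e^\ell y,M)<0$ for $y\le y_0$ and $0\le r\le r_*$. Apply section
\ref{ray} with $y(0)=y_0$ and $\chi=\varepsilon$. The ray leaves the neck at
some $t_0>0$, and reaches $r_*$ with $Y=y_0-O(\varepsilon)$. From there we
follow the dust worldline.

This worldline stays on regular spheres. Indeed, (\ref{scaled}) gives
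\begin{equation}
2\dot Y\dot Y'=\frac{2\tilde M'}{Y}+\tilde f'
-2\left(\frac{\tilde M}{Y^2}-\frac{\Lambda Y}{3}\right)Y'.
\end{equation}
For small $y_0$, the right side is negative at $r_*$ whenever $Y\le y_0$ and
$Y'\ge0$. As $\dot Y<0$, the quantity $Y'=e^{-\ell}WX_*$ increases from its
positive initial value until the crunch.

By (\ref{scaled}), the time taken to fall from $Y=y_0$ to $Y=0$ is
\begin{equation}
\frac23\,\frac{y_0^{3/2}}{\sqrt{2\tilde M}}\,\bigl(1+O(y_0)\bigr).
\end{equation}
For small $y_0$ this is greater at $r_*$ than at the neck. Fixing such a $y_0$
and then taking $\varepsilon$ small gives $\tau>b_0-t_0$.

\subsection{The Family of Section \ref{family}}

Let $\delta>\frac13$, and let $r_1>0$ be the outer edge of the vacuum region
around the neck. On the axis, where $\dot R<0$ and $F<0$, consider the timelike
curves $dr/dt=-W/(\dot RX_*)$. They move outwards in $r>0$ and give equality in
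(\ref{key}), so with $m=M/M_0$,
\begin{equation}
\left(\frac{dY}{d\tau}\right)^2=\frac{2M_0\,m^{1-3\delta}}{Y}-m^{-2\delta}.
\label{flow}
\end{equation}
In a vacuum region they are the geodesics of constant Schwarzschild time.

Take the one that passes $r_1$ at a small value $Y=y_0$. To the past it ends at
the bifurcation sphere $t=r=0$, where $Y=2M_0$. To the future it keeps $F<0$,
provided $y_0<R_+$, and $R_+$ is positive here. It continues until $Y\to0$,
because it either stays in a bounded range of $r$ or enters the outer vacuum
inside the horizon.

For $m>1$, the right side of (\ref{flow}) is less than $2M_0/Y-1$ exactly when
\begin{equation}
\frac{Y}{2M_0}<\frac{1-m^{1-3\delta}}{1-m^{-2\delta}}.
\end{equation}
This ratio has a positive lower bound, since $m$ is bounded and the limit at
$m=1$ is $(3\delta-1)/2\delta$. So for small $y_0$ the curve is longer than
\[
\int_0^{2M_0}\frac{dY}{\sqrt{2M_0/Y-1}}=\pi M_0 .
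\]
By continuity this remains true if its initial part is altered to start on the
neck at a small $t_0>0$.

\section{The Vacuum Model Where $f\ge0$}\label{hyp}

Let $\Lambda=0$ and $r>0$, with the assumptions of section \ref{vac}. We use the
following conditions for no shell crossings from \cite{HK}. Where $f<0$, they
require $a'\le0\le b'$. Where $f\ge0$ and the shells expand, they require
$a'\le0$ and $f'\ge2f\Phi$. The collapsing case is the time reverse.

In an elliptic region the lifetime $b-a=2\pi M/(-f)^{3/2}$ cannot decrease
outwards, so $f\ge0$ everywhere beyond the first zero $r_1$ of $f$. There
$\tilde f'\ge0$, and $\rho\geq0$ gives $\tilde M'\ge0$.

Put $u=t-a$, and let $s(u,k)$ be the expanding solution of $\dot s^2=2/s+k$
with $s(0,k)=0$. Then $Y=\tilde M^{1/3}s(u,k)$, where
$k=\tilde f/\tilde M^{2/3}\ge0$. We need two facts.

(i) At fixed $u$ and $\tilde f$, both $\dot Y$ and $Y$ increase with
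$\tilde M$. For $\tilde f>0$ this follows from
$\dot Y=\tilde f^{1/2}\coth(\eta/2)$ and
$\sinh\eta-\eta=\tilde f^{3/2}u/\tilde M$. For $\tilde f=0$ we have
$Y\propto\tilde M^{1/3}$.

(ii) The derivative $s_k=\partial s/\partial k$ is positive and decreases with
$k$. It solves $\ddot v=2v/s^3$, with $v\sim Cu^{4/3}$ as $u\to0$, where $C>0$
is independent of $k$. So it is positive, and $s$ increases with $k$. For
$k_1<k_2$, the Wronskian $\dot v_1v_2-v_1\dot v_2$ vanishes at $u=0$ and has
derivative $2v_1v_2(s_1^{-3}-s_2^{-3})>0$. Hence $v_1/v_2$ increases from $1$.

Now define the vacuum model for $r\ge r_1$ by
\begin{equation}
\hat k=\int_{r_1}^r\frac{\tilde f'}{\tilde M^{2/3}}\,dr,\qquad
\hat f=M_0^{2/3}\hat k,\qquad \hat R=M_0^{1/3}s(u,\hat k).
\end{equation}
This joins (\ref{twin}) at $r_1$ with continuous first derivatives. We have
$\hat k=\tilde f/M_1^{2/3}$ for some $M_1(r)$ between $M_0$ and $\tilde M$, so
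$\hat k\ge k$. Thus $\hat R\ge m^{-1/3}R$, and $R>2M$ implies $\hat R>2M_0$.

In $X_*=Y'/\sqrt{e^{-2\ell}+\tilde f}$, replace $e^{-2\ell}$ by $1$, and drop
the $\tilde M'$ term of $Y'$, which is non-negative by (i). This gives
\begin{equation}
X_*\ge\frac{s_k(u,k)\,\hat k'-a'\dot s(u,k)}{\sqrt{\tilde M^{-2/3}+k}},
\qquad\mbox{while}\qquad
\hat X=\frac{s_k(u,\hat k)\,\hat k'-a'\dot s(u,\hat k)}
{\sqrt{M_0^{-2/3}+\hat k}} .
\end{equation}
The coefficient of $\hat k'\ge0$ is at least as large in the first expression,
by (ii). So is the coefficient of $-a'\ge0$, because by (i)
\begin{equation}
\frac{\dot s(u,k)}{\sqrt{\tilde M^{-2/3}+k}}
=\frac{\dot Y(u,\tilde M,\tilde f)}{\sqrt{1+\tilde f}}
\ge\frac{\dot Y(u,M_1,\tilde f)}{\sqrt{1+\tilde f}}
=\frac{\dot s(u,\hat k)}{\sqrt{M_1^{-2/3}+\hat k}}
\ge\frac{\dot s(u,\hat k)}{\sqrt{M_0^{-2/3}+\hat k}} .
\end{equation}
Hence $X\ge X_*\ge\hat X$. The side $r<0$ is treated in the same way.

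\end{document}
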